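\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sump}{\sideset{}{'}\sum}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\title{Quasi-periodic oscillations of a Lennard-Jones cluster\\ with a large number of identical particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An isolated planar system of $N$ identical particles with the full $12$--$6$ Lennard-Jones interaction is considered. It is proved that, for every sufficiently large $N$, a set of initial conditions of positive measure gives quasi-periodic motion. The invariant tori accumulate on a rotating ring, which is stable for all time with constants independent of $N$. Under white noise of amplitude $\sigma$, the mean time spent near the ring before the first exit is finite and of order $1/(N\sigma^2)$.
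\end{abstract}

\section{Introduction}

This paper concerns the planar cluster with Hamiltonian
\begin{equation}\label{H}
H=\frac12\sum_{j=1}^N|p_j|^2+U,\qquad U=\sum_{i<j}V(|q_i-q_j|),\qquad V(r)=\frac{c_1}{r^{12}}-\frac{c_2}{r^6},
\end{equation}
where $c_1,c_2>0$. There is no cut-off, wall or external field. The physical question is whether ordered collective oscillations can last forever, with positive probability, when $N$ is large.

Gorsky and Kuchugurny \cite{GK} observed long-lived oscillations of a cluster of 98 particles in a simulation. They attributed them to the KAM theorem, without checking its hypotheses. They also asked whether rounding errors always make the lifetime finite.

Invariant tori of full dimension have been constructed for arbitrarily many particles in several other models:
\begin{itemize}
\item[--] Fermi--Pasta--Ulam chains with nearest-neighbour forces, at low energy \cite{Rink,HK};
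\item[--] planetary systems with small masses \cite{Fejoz,CP};
\item[--] identical particles in an external field or a container, at weak coupling or high energy, under non-degeneracy assumptions on the potential \cite{RT};
\item[--] infinitely many weakly coupled particles with decaying masses \cite{DFP}.
\end{itemize}
For Lennard-Jones forces, the closest rigorous results known to us concern special solutions:
\begin{itemize}
\item[--] equilibria, relative equilibria and homographic motions \cite{CLP,Liu};
\item[--] periodic orbits bifurcating from equilibria \cite{PRS,GT};
\item[--] static circular chains and their stability \cite{BL}.
\end{itemize}

These results do not give a positive measure of tori for \eqref{H}. The constants $c_1,c_2$ scale away, so there is no small coupling and no coefficient that can be chosen generically. A recent preprint \cite{Yuan} obtains tori near any Diophantine elliptic point without a twist condition, but one must still exhibit such a point.

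We prove that the tori exist for every sufficiently large $N$. The starting point is a rotating regular polygon. Its frequencies satisfy about $N/2$ exact resonances at every radius, so they are never Diophantine. We show that one small travelling wave on the polygon removes all these resonances. To see this, we continue the frequency corrections analytically to radii where the polygon is unstable, and find there a pole for each wave number that no other term can cancel.

Several tools are borrowed. The Fourier analysis of rings goes back to Maxwell; see \cite{GI}. Checking R\"ussmann's non-degeneracy condition by analytic continuation is the method of Herman and F\'ejoz \cite{Fejoz}, who also meet a resonance of trace type. The passage from periodic orbits to full tori is a case of the excitation of elliptic normal modes \cite{Sev}. The stability proof uses the classical energy--momentum method.

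\section{Model description}

Identify the plane with $\mathbb C$ and fix $\sum q_j=\sum p_j=0$. The phase space has dimension $4N-4$. Fixing the angular momentum $J$ and factoring out rotations gives the \emph{reduced system}, with $n=2N-3$ degrees of freedom. Throughout, $N$ is sufficiently large. Except in Sections 3.3, 3.5 and 3.6, where $N$ is fixed, constants in estimates are independent of $N$ and of all indices.

\paragraph{The ring.}
Take a regular $N$-gon of side $a$, and put $\tau=(a/r_{\min})^6$, where $r_{\min}$ minimizes $V$. With $a$ as the unit of length and a suitable unit of time,
\[
V(r)=\frac{r^{-12}}{48}-\frac{\tau r^{-6}}{24}.
\]
Let $\delta=\pi/N$ and $s=\sin\delta$. The radius is $R=1/(2s)$, and the chords are $r_m=\sin(m\delta)/s\ge 2m/\pi$ for $1\le m\le N/2$. The symbol $\sum'$ denotes a sum over these $m$, with weight $1/2$ at $m=N/2$. The values of $4V'/r$, $2(V''-V'/r)$ and $4rV'''$ at $r_m$ are
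\[
g_m=\tau r_m^{-8}-r_m^{-14},\quad h_m=7r_m^{-14}-4\tau r_m^{-8},\quad e_m=56\tau r_m^{-8}-182r_m^{-14}.
\]
For real $\kappa$ put $S=\sin\kappa$, $x=S^2$, and
\begin{gather*}
A=\sump r_m^{-14}\sin^2m\kappa,\qquad B=\sump r_m^{-8}\sin^2m\kappa,\\
\lambda=\tau B-A,\qquad \mu=7A-4\tau B,\qquad \alpha=\lambda+\mu=6A-3\tau B.
\end{gather*}
On a function of $\kappa$, a subscript $l$ means evaluation at $\kappa=l\delta$. On $A,B,\lambda,\mu,\alpha$, a tilde means division by $x$. The \emph{ring} is the solution
\[
q_j=Re^{i(\Omega t+2j\delta)},\qquad \Omega^2=\lambda_1 .
\]

Let $\Theta_m=\sin m\kappa/\sin\kappa$. Since $\Theta_m^2=\sum_{|l|<m}(m-|l|)\cos2l\kappa$, it is a polynomial in $x$ whose derivatives have their largest modulus on $[0,1]$ at $x=0$. The derivatives of orders $0,1,2$ are therefore bounded by
\[
m^2,\qquad \tfrac13m^2(m^2-1),\qquad \tfrac4{45}m^2(m^2-1)(m^2-4).
\]
Hence $\tilde A(x)$ and $\tilde B(x)$ converge in $C^2[0,1]$, as $N\to\infty$, to the sums with $r_m=m$. In particular $\tilde A(0)\to\zeta(12)$ and $\tilde B(0)\to\zeta(6)$. Summing the bounds, and using $\Theta_2^2=4(1-x)$, gives
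\begin{equation}\label{AB}
\begin{gathered}
1\le\tilde A\le1.001,\qquad |\tilde A'|,\ |\tilde A''|\le0.001,\\
1\le \tilde B\le1.02,\qquad -0.022\le\tilde B'\le-0.009,\qquad |\tilde B''|\le0.027.
\end{gathered}
\end{equation}
As functions of $\kappa$, both $A$ and $B$ are even, $\pi$-periodic and uniformly bounded in $C^4$.

\paragraph{Normal modes.}
Write $q_j=e^{i(\Omega t+2j\delta)}(R+w_j)$. The bond $(j,j+m)$ has length $|r_m+\xi+i\eta|$, where
\[
\xi+i\eta=-i(e^{im\delta}w_{j+m}-e^{-im\delta}w_j).
\]
The quadratic and cubic terms of its energy are
\begin{equation}\label{bond}
\tfrac18\big[g_m(\xi^2+\eta^2)+2h_m\xi^2\big]+\frac{e_m\xi^3+6h_m\xi\eta^2}{24r_m}.
\end{equation}
Complexify, and take $(w_j,\bar w_j)=(u,v)e^{2ijk\delta+i\nu t}$ with $k\in\mathbb Z/N$. Up to a common phase, $\xi$ and $i\eta$ become
\begin{equation}\label{xieta}
\begin{aligned}
\xi_m&=u\sin (k+1)m\delta-v\sin (k-1)m\delta,\\
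\eta_m&=u\sin (k+1)m\delta+v\sin (k-1)m\delta.
\end{aligned}
\end{equation}
The linearized equation is $M_k(\nu)(u,v)^T=0$, where
\begin{equation}\label{M}
M_k(\nu)=\begin{pmatrix}(\nu+\Omega)^2-\alpha_{k+1}&\beta_k\\ \beta_k&(\nu-\Omega)^2-\alpha_{k-1}\end{pmatrix},
\qquad \beta_k=\mu_k-\mu_1 .
\end{equation}
Its determinant is
\begin{equation}\label{P}
\begin{split}
P_k(\nu)={}&\nu^4-(2\Omega^2+\alpha_{k+1}+\alpha_{k-1})\nu^2+2\Omega(\alpha_{k+1}-\alpha_{k-1})\nu\\
&+(\alpha_{k+1}-\Omega^2)(\alpha_{k-1}-\Omega^2)-\beta_k^2 .
\end{split}
\end{equation}
Note that $P_{-k}(\nu)=P_k(-\nu)$. The roots of $P_0$ are $0,0,\pm\nu_0$, and those of $P_1$ are $\Omega,\Omega,\nu_*,\nu_-$, where
\[
\nu_0^2=10A_1-4\tau B_1,\qquad \nu_*=\omega-\Omega,\qquad \nu_-=-\omega-\Omega,\qquad \omega^2=\alpha_2 .
\]
The double roots $0$ and $\pm\Omega$ come from rotations and translations, and reduction removes them. The remaining $2n$ pairs $(k,\nu)$ are the \emph{modes}. We call $k$ the \emph{block} of a mode and $(-k,-\nu)$ its \emph{mirror image}. The four roots of each $P_k$ sum to zero; these are the resonances mentioned above.

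In fixed units the angular momentum of the ring is proportional to $\tau^{-5/6}\Omega$, so
\begin{equation}\label{J}
\frac{d\log J}{d\tau}=\frac{\nu_0^2}{12\tau\Omega^2}.
\end{equation}
Finally, with $q_j^0=Re^{2ij\delta}$, define the distance $d$ from the ring by
\[
d^2=\sum_j|p_j-i\Omega q_j|^2+\min_\phi\sum_j\big|e^{-i\phi}(q_{j+1}-q_j)-(q^0_{j+1}-q_j^0)\big|^2 .
\]

\section{Results description}

There is an $N_0$ such that the following theorems hold for all $N\ge N_0$ and all $\tau\in[1.1,1.6]$.

\begin{theorem}\label{main}
Every neighbourhood of the ring orbit contains a set of positive Liouville measure whose points lie on real-analytic invariant tori of dimension $2N-2$ with quasi-periodic motion. In the reduced system these tori are Lagrangian and have Diophantine frequency vectors with $2N-3$ components.
\end{theorem}

\begin{theorem}\label{stab}
There are constants $d_0,c,C>0$, independent of $N$ and $\tau$, with the following properties.

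(a) If $d(0)\le cd_0$, then $d(t)\le Cd(0)$ for all $t\in\mathbb R$.

(b) Add a term $\sigma\,d\mathcal W_j$ to each $dp_j$, where $\sigma>0$ and the $\mathcal W_j$ are independent planar Brownian motions, and subtract the motion of the centre of mass. Start on the ring, and let $t_*$ be the first time that $d=d_*$, where $0<d_*\le d_0$. Then
\[
\frac{c\,d_*^2}{N\sigma^2}\le\mathbb E\,t_*\le\frac{C\,d_*^2}{N\sigma^2}.
\]
\end{theorem}

We prove Theorem \ref{stab} first, since its proof shows that the ring is elliptic.

\subsection{Stability of the ring}

Consider the first integral
\[
\mathcal E=H-\Omega J=\tfrac12\sum|p_j-i\Omega q_j|^2+U-\tfrac12\Omega^2\sum|q_j|^2,
\]
and let $\mathcal E_0$ be its value on the ring.

\begin{lemma}\label{energy}
For $\tau\in[1.1,1.6]$ and $d\le d_0$ we have $cd^2\le\mathcal E-\mathcal E_0\le Cd^2$.
\end{lemma}

\begin{proof}
Rotate so that the minimum in $d$ is attained at $\phi=0$, and expand $(w,\bar w)$ in Fourier blocks. In block $k$ put $X=uS_{k+1}$ and $Y=vS_{k-1}$. The second term of $d^2$ equals $2N\sum_k(|X|^2+|Y|^2)$. The function $U-\frac12\Omega^2\sum|q_j|^2$ has no linear part, and its quadratic part is $\frac N4\sum_kF_k$, where
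\[
F_k=(\lambda_{k+1}-\lambda_1)|u|^2+(\lambda_{k-1}-\lambda_1)|v|^2+\sump h_m|\xi_m|^2 .
\]
The terms containing $\lambda_0$ are absent because the centre of mass is fixed.

By \eqref{AB}, $\partial_x\lambda\ge0.07$. Hence $\lambda_l-\lambda_1\ge0.05\,x_l$ for $l\not\equiv0,\pm1$. Since $|\Theta_m|\le m$ and $|\partial_\kappa\Theta_m|\le m^2$,
\[
|\xi_m|\le m|X-Y|+2m^2\delta\min(|X|,|Y|).
\]
Moreover $\xi_1=X-Y$, $h_1\ge0.6$, and
\[
\sump_{m\ge2}2m^2|h_m|\le12.8(\zeta(6)-1)+o(1)<0.3.
\]
Therefore
\[
\sump h_m|\xi_m|^2\ge0.3|X-Y|^2-C\delta^2\min(|X|,|Y|)^2 .
\]
If $k\ne0$, at least one of $k\pm1$ is not $0$ or $\pm1$, so $F_k\ge c(|X|^2+|Y|^2)$. If $k=0$, the choice of $\phi$ gives $X+Y=0$, and the same bound follows. The reverse bound follows from $\lambda_l\le Cx_l$ and $|\xi_m|\le m(|X|+|Y|)$.

It remains to bound the Taylor remainder. The displacement of an $m$-bond is a sum of $m$ side displacements. So it is at most $md$, and the sum of its squares over $j$ is at most $m^2d^2$. For small $d_0$ the bond stays longer than $r_m/2$, where the third derivatives of its energy are $O(m^{-9})$. The remainder is $O(\sum_m m^{-9}m^3d^3)=O(d^3)$.
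\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Part (a) follows from Lemma \ref{energy}, the conservation of $\mathcal E$ and the continuity of $d$. In (b) the noise acts on $2(N-1)$ momentum components. It\^o's formula gives
\[
\mathbb E\,\mathcal E(t\wedge t_*)-\mathcal E_0=(N-1)\sigma^2\,\mathbb E(t\wedge t_*).
\]
The left side is at most $Cd_*^2$, so $t_*$ is almost surely finite. Let $t\to\infty$ and apply Lemma \ref{energy} at $d=d_*$.
\end{proof}

By Lemma \ref{energy}, the ring is a non-degenerate minimum of the reduced Hamiltonian. All mode frequencies are thus real and nonzero for $\tau\in[1.1,1.6]$.

\subsection{The frequencies as algebraic functions}

Now let $\tau$ be complex. Both $\Omega^2$ and $\omega^2$ are affine in $\tau$. Together with $\nu_0^2$, they vanish at three distinct values of $\tau$, which tend to
\[
\zeta(12)/\zeta(6),\qquad \tau_0:=2\zeta(12)/\zeta(6)=1.966\ldots,\qquad \tfrac54\tau_0,
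\]
respectively. So $(\Omega,\omega)$ lies on a smooth conic $\mathcal C$. Let $\K=\mathbb C(\Omega,\omega)$ be its function field. The function $\nu_0$ branches on $\mathcal C$, so $\nu_0\notin\K$.

\begin{lemma}\label{irr}
For $2\le k\le N-2$, the polynomial $P_k$ is irreducible over $\K$. Its roots are simple where $\omega=0$ and where $\nu_0=0$.
\end{lemma}

\begin{proof}
We may assume $k\le N/2$. If the lemma fails for arbitrarily large $N$, it fails along a sequence of one of two types: either $k=K$ is fixed, or $k\to\infty$ and $x_k$ converges. Put $\tilde\Omega=\Omega/\delta$.

\emph{Step 1: the two limits.} For $k=K$, \eqref{P} shows that $\delta^{-4}P_K(\delta z)$ tends to $(z-K\tilde\Omega)Q_K$, where
\[
Q_K=z^3+K\tilde\Omega z^2-3\tilde\Omega^2z+K\tilde\Omega^3-\ell\big[(K^2+1)z+K(K^2-3)\tilde\Omega\big]
\]
and $\ell=6\zeta(12)-7\tilde\Omega^2$. For $k\to\infty$,
\[
x_k^{-2}P_k(S_kz)\to(z^2-\tilde\lambda)(z^2-\tilde\ell),\qquad \tilde\ell=\tilde\lambda+2\tilde\mu=13\tilde A-7\tau\tilde B.
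\]
Both limits are limits of polynomials in $(z,\tilde\Omega)$.

\emph{Step 2: simple roots.} In the second limit, $\tilde\lambda>0>\tilde\ell$ at $\tau_0$ and at $\frac54\tau_0$, so the roots are simple. In the first limit these points have $\ell=-\tilde\Omega^2$ and $\ell=-3\tilde\Omega^2$. With $z$ measured in units of $\tilde\Omega$, the cubic becomes
\[
(z+K)(z^2+K^2-2)\quad\text{and}\quad z^3+Kz^2+3K^2z+K(3K^2-8),
\]
respectively. Each has one negative root and two non-real roots; for the second, note that it is increasing and positive at $0$. So the quartic has simple roots.

\emph{Step 3: $P_k(0)\ne0$ at $\Omega=0$.} At this point $\tilde\lambda(x_1)=0$, and $\tilde\lambda$ is strictly decreasing by \eqref{AB}. Thus $\lambda_{k+1}<0$ and $\lambda_{k-1}\le0$. Also $h_m<0$ for $m\ge2$. The quadratic form of $-M_k(0)$ is
\[
\lambda_{k+1}u^2+\lambda_{k-1}v^2+\sump h_m\xi_m^2.
\]
It is negative at $(u,v)=(S_{k-1},S_{k+1})$, where $\xi_1=0$. At $(1,0)$ it equals $\alpha_{k+1}>0$. Hence its determinant is negative.

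\emph{Step 4: irreducibility over $\mathbb C(\Omega)$.} The polynomial $P_k$ is monic in $\nu$, has total degree four in $(\nu,\Omega)$, and is invariant under $(\nu,\Omega)\mapsto(-\nu,-\Omega)$. By Step 3, a linear factor has a nonzero constant term, so the symmetry gives a second linear factor. Thus if $P_k$ is reducible, it is a product of two monic quadratics. After the scalings of Step 1 these factors have bounded coefficients, and we may assume that they converge.

For $k=K$ this is impossible, because $Q_K$ is irreducible. Indeed, $Q_K$ is odd, so if it were reducible it would have a factor $z-c\tilde\Omega$. Its linear terms force $c=-K(K^2-3)/(K^2+1)\in(-K,0)$. Its cubic terms then force $c^2(c+K)-3c+K=0$, whereas the left side is positive.

For $k\to\infty$, write the scaled factorization as
\[
(z^2-b_0z+b_1)(z^2+b_0z+b_2),\qquad b_i\in\mathbb C[\tilde\Omega].
\]
The conic $z^2-\tilde\ell$ is irreducible, so it is one of the two limiting factors. Hence $b_1-b_2\to\pm2\tilde\mu$. The limit $\tilde\mu$ vanishes at some $\tau\in(1.71,1.76)$. Near that value $\Omega\neq0$, and $\operatorname{Re}\partial_x\alpha>0$ on $[0,1]$ by \eqref{AB}. By Hurwitz's theorem, $b_1-b_2$ has a zero there. But
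\[
b_0(b_1-b_2)=2\Omega(\alpha_{k+1}-\alpha_{k-1})/S_k^3,
\]
and the right side has no such zero unless $k=N/2$.

If $k=N/2$, then $b_0\equiv0$, and \eqref{P} gives
\[
(b_1-b_2-2\beta_k)(b_1-b_2+2\beta_k)=16\Omega^2\alpha_{k+1}.
\]
One factor on the left tends to $\pm4\tilde\mu$, and the same contradiction follows.

\emph{Step 5.} If $P_k$ became reducible over $\K$, then $\omega$ would belong to $\mathbb C(\Omega,\nu)$ for a root $\nu$. But $\omega$ branches over the $\Omega$-plane at $\omega=0$, where all the roots are simple by Step 2.
\end{proof}

\subsection{A travelling wave and its exponents}

For all but finitely many $\tau\in[1.1,1.6]$, the following holds:
\begin{quote}
(NR) The frequency of a mode other than $\pm\nu_*$ is not congruent modulo $\nu_*$ to that of any other mode, nor to $0$ or $\pm\Omega$.
\end{quote}
Only finitely many multiples of $\nu_*$ are relevant, so it suffices to exclude identities in $\tau$. For the blocks $0,\pm1$ this follows from their explicit roots. The roots in the other blocks have degree four over $\K$, so they do not lie in $\K(\nu_0)$. If roots of two such polynomials $P_k,P_l$ differ identically by $r\nu_*$, irreducibility gives $P_k(\nu+r\nu_*)=P_l(\nu)$. The cubic coefficient gives $r=0$. Then \eqref{P} gives $\alpha_{k\pm1}=\alpha_{l\pm1}$. Since $A$ increases strictly with $x$, we get $x_{k\pm1}=x_{l\pm1}$, and so $k=l$. The two modes then coincide.

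Work near a value of $\tau$ satisfying (NR). The Lyapunov centre theorem, with $J$ as a parameter, gives an analytic family of reduced periodic orbits issuing from the mode $\nu_*$. The family is unique, so it is invariant under cyclic relabelling of the particles. Its orbits are therefore travelling waves:
\begin{equation}\label{wave}
q_j=e^{i(\Omega_\varepsilon t+2j\delta)}\big(R+W(2j\delta+\nu_{*,\varepsilon}t)\big),\qquad
W(\theta)=\varepsilon e^{i\theta}+O(\varepsilon^2).
\end{equation}
Choose the phase of the frame and the unit of length so that $W$ has mean zero. By \eqref{J}, $(\tau,\varepsilon)$ are parameters for the family. Averaging the radial equation gives $\Omega_\varepsilon^2=\Omega^2+\varepsilon^2c(\tau)+O(\varepsilon^3)$, with $c(\tau)$ a polynomial.

By (NR), for small $\varepsilon$ the transverse Floquet multipliers are simple and lie on the unit circle. Each mode frequency thus continues to a real-analytic function $\nu(\tau,\varepsilon)$. It is $\pm\nu_{*,\varepsilon}$ for the wave's own modes and a Floquet exponent for the others. Mirror images have opposite values.

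The wave couples block $k$ to block $k+1$ through a real matrix $\varepsilon G_k$. To find it, polarize the cubic term of \eqref{bond} and use $\xi_m=\eta_m=\sin2m\delta$ for the wave. This gives
\begin{equation}\label{G}
\psi^TG_k\varphi=s\sump\cos(m\delta)\big[e_m\xi_m\xi_m'+2h_m(\eta_m\eta_m'+\xi_m\eta_m'-\xi_m'\eta_m)\big].
\end{equation}
Here $\xi_m,\eta_m$ are given by \eqref{xieta} for $\varphi$ in block $k$, and $\xi'_m,\eta'_m$ for $\psi$ in block $k+1$.

Let $2\le k\le N-2$. Seek a Floquet solution $\sum_l\varphi_l\,e^{2ij(k+l)\delta+i(\nu+l\nu_{*,\varepsilon})t}$. Its coefficients satisfy
\[
M_{k+l}(\nu+l\nu_*)\varphi_l=\varepsilon(G_{k+l-1}\varphi_{l-1}+G_{k+l}^T\varphi_{l+1})+O(\varepsilon^2).
\]
Start from a root $\nu$ of $P_k$ with null vector $\varphi$. Solve the equations $l=\pm1$, substitute into $l=0$, and multiply by $\varphi^T$. The result is $\nu(\tau,\varepsilon)=\nu+\varepsilon^2\nu^{(2)}+O(\varepsilon^3)$, where
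\begin{equation}\label{second}
\begin{split}
\nu^{(2)}\,\varphi^T\partial_\nu M_k(\nu)\varphi=\varphi^T\big[&G_k^TM_{k+1}(\nu+\nu_*)^{-1}G_k\\
&+G_{k-1}M_{k-1}(\nu-\nu_*)^{-1}G_{k-1}^T+C_k\big]\varphi .
\end{split}
\end{equation}
The matrix $C_k$ comes from the averaged quartic term of $U$ and from $\Omega_\varepsilon-\Omega$. We need only that it is polynomial in $\nu$, $\Omega$ and $1/\Omega$.

Thus $\nu^{(2)}\in\K(\nu)$. At a simple root, the adjugate of $M_k$ is a nonzero multiple of $\varphi\varphi^T$, so $\varphi^T\partial_\nu M_k\varphi\ne0$. Hence, where $\Omega\ne0$ and $\nu$ is simple, $\nu^{(2)}$ can have a pole only if $\nu\pm\nu_*$ is a root of $P_{k\pm1}$.

\subsection{Isolated resonances}

\begin{lemma}\label{res}
Let $1\le k\le N/2-1$ and $k'=\max(k,2)$. There is a real point of $\mathcal C$, with $\Omega>0$, at which the following statements hold.

(i) For $k'\le j\le N-k'$ the roots of $P_j$ are simple. Exactly two are real: a root $T_j<0$ and the root $-T_{N-j}>0$.

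(ii) Put $T_1=\nu_*$. For $k\le j\le N-k-1$, the only pairs of roots $\nu$ of $P_j$ and $\nu'$ of $P_{j+1}$ with $\nu'-\nu=\nu_*$ are $(T_k,T_{k+1})$ at $j=k$, and $(-T_{k+1},-T_k)$ at $j=N-k-1$. Both pairs occur.

(iii) The null vectors $\varphi,\psi$ of $T_k,T_{k+1}$ satisfy $\psi^TG_k\varphi\ne0$. For $k=1$ we take $\varphi=(2,0)$.
\end{lemma}

\begin{proof}
Use the coordinate $y=\omega/(2\Omega)$, so that $\nu_*=(2y-1)\Omega$. Restrict it to $|y|\le y_0:=\min(\frac12,S_k)$. The equation $\alpha_2=4y^2\lambda_1$ gives
\begin{equation}\label{tau}
\tau=\frac{6+y^2}{3+y^2}\,\frac{\zeta(12)}{\zeta(6)}+o(1)\in[1.89,1.97],\qquad \tilde\alpha(x_2)=O(y^2).
\end{equation}

\emph{Step 1: the roots.} Extend \eqref{P} to real $\kappa\in[k'\delta,\pi-k'\delta]$ by using $\alpha(\kappa\pm\delta)$ and $\mu(\kappa)-\mu_1$. Put
\begin{gather*}
E=\alpha(\kappa+\delta)+\alpha(\kappa-\delta)-2\alpha(\kappa),\qquad D=\alpha(\kappa+\delta)-\alpha(\kappa-\delta),\\
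\Lambda=\tilde\lambda-2\tilde\alpha-2\Omega^2/x=7\tau\tilde B-13\tilde A-2\Omega^2/x .
\end{gather*}
Expanding gives the exact identity $P=(\nu^2-\lambda)(\nu^2+x\Lambda)+Z$, where
\begin{equation}\label{Z}
\begin{split}
Z={}&-4\alpha\Omega^2-E(\nu^2+\Omega^2)+2\Omega D\nu-2\alpha_1(\lambda-\alpha-\Omega^2)\\
&+\alpha E+\tfrac14(E^2-D^2)-\alpha_1^2 .
\end{split}
\end{equation}

We have $\tilde\lambda\ge0.88$, and we claim that $\Lambda\ge0.1$. If $\Omega^2/x\le0.05$, this follows from \eqref{AB} and \eqref{tau}. Otherwise $|y|\le S=O(\delta)$, so $\tau=\tau_0+o(1)$. Then $7\tau\tilde B-13\tilde A\ge0.74$ and $2\Omega^2/x\le2\Omega^2/x_2\le0.51$, which proves the claim.

Write $\OO(\delta^qS^p)$ for a function whose $\kappa$-derivatives of orders $i=0,1,2$ are $O(\delta^qS^{p-i})$. By \eqref{tau}, $\alpha''(0)=O(y^2+\delta^2)=O(S^2)$. The function $\alpha$ is even, $\pi$-periodic, bounded in $C^4$ and zero at $0$. Hence $\alpha^{(i)}=O(S^{4-i})$ on $[\kappa-\delta,\kappa+\delta]$ for $i\le4$. It follows that
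\[
\alpha=\OO(S^4),\qquad D=\OO(\delta S^3),\qquad E,\ \alpha_1=\OO(\delta^2S^2).
\]
By \eqref{Z}, coefficient by coefficient,
\[
x^{-2}P(Sz)=(z^2-\tilde\lambda)(z^2+\Lambda)+\OO(\delta^2).
\]
Here $\tilde\lambda,\Lambda=\OO(1)$, and the four unperturbed roots are uniformly separated. The implicit function theorem gives (i). With $f=\sqrt\lambda$, the real roots are $\pm f+\OO(\delta^2S)$. In particular,
\begin{equation}\label{T}
T(\kappa)=-f(\kappa)+\OO(\delta^2S).
\end{equation}
The four roots sum to zero, so the non-real ones have real part $\OO(\delta^2S)$.

\emph{Step 2: a resonance exists.} Write $f=S\Phi(x)$ with $\Phi=\sqrt{\tilde\lambda}$. By \eqref{AB} and \eqref{tau}, $0.94\le\Phi\le1.01$, $|\Phi'|\le0.024$ and $|\Phi''|\le0.03$. Since
\[
f''=S\big[-\Phi+(6-8x)\Phi'+4x(1-x)\Phi''\big],
\]
we obtain
\begin{equation}\label{conc}
0.7S\le-f''\le1.2S\qquad(0\le\kappa\le\pi).
\end{equation}
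Also $f(0)=f'(\pi/2)=0$ and $f_1=\Omega\ge0.9\delta$. Therefore
\[
f_{k+1}-f_k\ge0.3\delta^2,\qquad 0\le\Delta:=\Omega-(f_{k+1}-f_k)\le1.2\,\delta x_{k+1}.
\]
Put $F(y)=T_{k+1}-T_k-\nu_*$. By \eqref{T},
\[
F(y)=\Delta-2y\Omega+O(\delta^3),
\]
with $4y\Omega$ in place of $2y\Omega$ when $k=1$. Thus $F(-y_0)>0$.

If $y_0=S_k<\frac12$, then $\Delta\le\delta S_k$, so $F(y_0)<0$. If $y_0=\frac12$, then $\nu_*=0$ at $y_0$, and $F(y_0)\le-0.3\delta^2+O(\delta^3)<0$. Hence $F$ has a zero, which we now fix. At this zero,
\begin{equation}\label{zero}
y=O(x_{k+1}),\qquad \delta^2/4\le-\nu_*\le1.1\,\Omega .
\end{equation}

\emph{Step 3: the sequence $T_j$, $k'\le j\le N-k'$, is strictly convex.} By \eqref{T} and \eqref{conc}, $T''\ge0.7S-C\delta^2/S$. So the second difference at $j$ is positive once $\min(j,N-j)$ exceeds a constant $K_0$.

Other indices occur only when $k\le K_0$. Then $y=O(\delta^2)$ by \eqref{zero}. With $c_*=\tilde\alpha'(0)$, \eqref{tau} gives, for bounded $l$,
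\[
\alpha_l=c_*\delta^4l^2(l^2-4)+O(\delta^6).
\]
At $\kappa=l\delta$, to leading order and in units of $c_*\delta^4$, we have $\alpha_1=-3$, $E=12l^2-6$ and $D=8l^3-8l$. Substitution in \eqref{Z} yields
\[
Z(-f_l)=-32c_*\delta^4\Omega^2l^2(l^2-1)+O(\delta^8),\qquad Z(f_l)=O(\delta^8).
\]
Since $\partial_\nu P(\pm f_l)=\pm4l(l^2-1)\Omega^3+O(\delta^5)$, for bounded $l\ge k'$ we get
\begin{equation}\label{small}
T_l=-f_l-8c_*l\,\delta^4/\Omega+O(\delta^5),\qquad T_{N-l}=-f_l+O(\delta^5).
\end{equation}
The correction is linear in $l$, so it does not affect second differences. Those of $-f_l$ are at least $c\delta^3$ by \eqref{conc}. This proves the convexity.

When $k=1$ we have $\nu_*=T_2/2$, and \eqref{small} and \eqref{conc} also give
\[
T_3-T_2-\nu_*=\tfrac32f_2-f_3+O(\delta^5)>0 .
\]

\emph{Step 4: proof of (ii).} By Step 3, $T_{j+1}-T_j=\nu_*$ only for $j=k$. Pairs of positive roots are mirror images of pairs of negative roots. The other pairs are excluded using \eqref{zero}:
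\begin{itemize}
\item[--] real roots of opposite signs differ by at least $3\Omega$;
\item[--] a real and a non-real root have a non-real difference;
\item[--] the real parts of non-real roots in adjacent blocks differ by $O(\delta^3)$.
\end{itemize}
For $k=1$ we must also consider the roots $\Omega$ and $\nu_-$ of $P_1$. The first would require $\omega=O(\delta^3)$ to be a root of $P_2$, which it is not. The second would require $T_2=-2\Omega$. In that case $\nu_-=\nu_*$, and the pair is the one already listed.

\emph{Step 5: proof of (iii).} As in Lemma \ref{irr}, it suffices to treat sequences of the two types, along which we may assume that $\tau$ converges.

Suppose that $k\to\infty$. Then
\[
x_k^{-1}M_k(T_k)\to\tilde\mu\begin{pmatrix}-1&1\\1&-1\end{pmatrix},
\]
and $\tilde\mu<-0.5$ by \eqref{AB} and \eqref{tau}. The same holds in block $k+1$, so we can take $\varphi,\psi\to(1,1)$. After division by $S_k$, the quantities $\xi_m,\xi'_m$ tend to $0$, and $\eta_m,\eta'_m$ tend to $2\Theta_m$. All four are $O(m)$. Dominated convergence in \eqref{G} gives
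\[
\psi^TG_k\varphi/(sx_k)\to8\tilde\mu\ne0.
\]

Suppose that $k=K\ge1$ is fixed. Then $\tau\to\tau_0$ and
\[
\Omega^{-2}M_K(T_K)\to\begin{pmatrix}(K-1)^2&1-K^2\\1-K^2&(K+1)^2\end{pmatrix}.
\]
So we can take $\varphi\to(K+1,K-1)$ and $\psi\to(K+2,K)$. Then $\xi_m\sim4Km\delta$ and $\eta_m\sim2(K^2+1)m\delta$, and likewise for the primed quantities with $K+1$. At $\tau_0$ we have $\sum'm^2e_m\to-70\zeta(12)$ and $\sum'm^2h_m\to-\zeta(12)$. Hence $\delta^{-3}\psi^TG_K\varphi$ tends to
\[
-\zeta(12)\big[1120K(K+1)+8(K^2+1)(K^2+2K+2)+16(K^2+K-1)\big]\ne0 .\qedhere
\]
\end{proof}

\subsection{The wave removes every linear relation}

Choose one mode from each mirror pair, and let $\boldsymbol\nu(\tau,\varepsilon)\in\mathbb R^n$ be the vector of their continued frequencies.

\begin{lemma}\label{indep}
The components of $\boldsymbol\nu$ are linearly independent over $\mathbb R$, as functions on any open set of parameters.
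\end{lemma}

\begin{proof}
By analyticity, a relation holds for all parameters, including $\varepsilon=0$. Write it as a sum over all modes,
\begin{equation}\label{rel}
\sum_b\gamma_b\,\nu_b(\tau,\varepsilon)\equiv0,
\end{equation}
where mirror images have opposite coefficients.

First set $\varepsilon=0$ and take the field trace down to $\K$. By Lemma \ref{irr}, each root in the blocks $2,\dots,N-2$ has trace zero, and so does $\nu_0$. What remains is a relation between $\omega-\Omega$ and $-\omega-\Omega$. So $\gamma=0$ on the blocks $\pm1$. Next, $\nu_0$ branches at points where all the remaining roots are simple. So $\gamma=0$ on block $0$ as well.

Now suppose that $\gamma=0$ on the blocks $0,\pm1,\dots,\pm k$, where $1\le k\le N/2-1$. The coefficient of $\varepsilon^2$ in \eqref{rel} gives
\begin{equation}\label{rel2}
\sum_b\gamma_b\,\nu^{(2)}_b\equiv0,
\end{equation}
a sum over the blocks $k+1,\dots,N-k-1$. This is an identity between algebraic functions on $\mathcal C$.

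Take any mode $b$ in block $k+1$. Since $P_{k+1}$ is irreducible, some path on $\mathcal C$ continues $\nu_b$ to $T_{k+1}$ near the point of Lemma \ref{res}. Continue \eqref{rel2} along this path. Continuation preserves blocks and mirror pairs.

By \eqref{second} and Lemma \ref{res}(i),(ii), every term is regular at that point except possibly those of $b$ and its mirror image. These two terms add up to $2\gamma_b\nu_b^{(2)}$. For $k\ge2$, the singular part of $\nu_b^{(2)}$ is that of a nonvanishing holomorphic multiple of
\[
\frac{(\psi^TG_k\varphi)^2}{T_{k+1}-T_k-\nu_*}.
\]
For $k=1$ the matrix $M_1$ is diagonal, and the same holds with denominator $(T_2-2\nu_*)(T_2+2\Omega)$. In both cases the denominator vanishes at the point, but not identically. The numerator is nonzero by Lemma \ref{res}(iii). So $\nu_b^{(2)}$ has a pole, and $\gamma_b=0$.

Thus $\gamma=0$ on the blocks $\pm(k+1)$. Induction on $k$ completes the proof.
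\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use R\"ussmann's theorem \cite{Russ} in the following form; see also \cite{Sev}.

\begin{quote}\itshape
Let $H_0$ be real analytic near a closed ball $\mathcal B\subset\mathbb R^r$, and suppose that $\nabla H_0(\mathcal B)$ lies in no hyperplane through the origin. Add a real-analytic perturbation that is sufficiently small on a fixed complex neighbourhood of $\mathcal B\times\mathbb T^r$. Then the system has analytic invariant Lagrangian tori with linear Diophantine flow, and their union has positive measure. These tori are graphs over $\mathbb T^r$ close to the unperturbed tori.
\end{quote}

Let $\chi=(\tau,\varepsilon)$ range over a small ball on which $\varepsilon>0$ is small and (NR) holds. We can place this ball as near as we like to the given ring. Return to fixed physical units. This multiplies $\boldsymbol\nu$ by a positive scalar function of $\chi$, so Lemma \ref{indep} remains true.

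The periodic orbit \eqref{wave} has simple transverse multipliers on the unit circle. Floquet theory gives analytic canonical coordinates $(I_1,\theta_1,z_2,\dots,z_n)$ around it, with $z_i\in\mathbb R^2$. They depend analytically on $\chi$, and the reduced Hamiltonian at $J(\chi)$ becomes
\[
\text{const}+\boldsymbol\nu(\chi)\cdot I+O(I_1^2+|I_1||z|+|z|^3),\qquad I_i=\tfrac12|z_i|^2\quad(i\ge2).
\]
The normal frequencies here may differ from those of Lemma \ref{indep} by signs and by integer multiples of $\nu_{*,\varepsilon}$. This does not affect linear independence.

Introduce polar angles $\theta_i$ for the $z_i$. Replace $I$ by $\rho^2I$ with $I\in(1,2)^n$, drop the constant, and divide the Hamiltonian by $\rho^2$. It becomes $\boldsymbol\nu(\chi)\cdot I+O(\rho)$ on a complex domain independent of $\rho$.

Now treat $\chi$ as two further actions, with conjugate angles $\vartheta$, and add a function of $\chi$:
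\[
\widehat H=H_0(\chi,I)+O(\rho),\qquad H_0=e^{L\tau}+e^{L\varepsilon}+\boldsymbol\nu(\chi)\cdot I .
\]
The equations for $(I,\theta)$ are unchanged. Suppose that $\nabla H_0$ is orthogonal to a constant vector $(a_1,a_2,\gamma)$. The part of this identity that is independent of $I$ reads
\[
L(a_1e^{L\tau}+a_2e^{L\varepsilon})+\gamma\cdot\boldsymbol\nu\equiv0 .
\]
Exponentials with different $L>0$ are linearly independent, while the components of $\boldsymbol\nu$ span a space of finite dimension. So for all but finitely many $L$ this identity forces $a_1=a_2=0$. Then $\gamma=0$ by Lemma \ref{indep}. Fix such an $L$. R\"ussmann's theorem applies to $\widehat H$ for small $\rho$.

Since $\widehat H$ does not contain $\vartheta$, the value of $\chi$ is constant on each torus. The torus is a graph $I=I(\vartheta,\theta)$, and the Lagrangian condition $\sum dI_i\wedge d\theta_i=0$ shows that $I$ does not depend on $\vartheta$. Translations of $\vartheta$ therefore preserve the torus. They commute with its minimal flow, so they are translations in the linearizing coordinates. The quotient is an analytic Lagrangian $n$-torus of the reduced system, with linear Diophantine flow.

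By \eqref{J}, the map from $(\chi,I,\theta)$ to the phase space modulo rotations is a submersion. It therefore takes a compact set of positive measure to a set of positive measure. On each torus, the time derivative of the rotation angle is an analytic function of $\theta$. By the Diophantine condition, that angle is a linear function of time plus a quasi-periodic one. Restoring it gives quasi-periodic tori of dimension $n+1=2N-2$. They lie in any prescribed neighbourhood of the ring once $\chi$ is close enough to the ring and $\rho$ is small enough. \qed

\section{Discussion}

The results bear on the observations of \cite{GK} as follows.
\begin{itemize}
\item[--] Ordered oscillations of an isolated Lennard-Jones cluster occur with positive probability for every large $N$. Neither the masses nor the potential need to be adjusted.
\item[--] The lifetime near the ring is infinite in the exact dynamics, both on and off the tori. By Lemma \ref{energy}, the confining barrier in $H-\Omega J$ does not shrink as $N$ grows.
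\item[--] If rounding errors are modelled by white noise in the momenta, the time until the first exit is almost surely finite, and its mean has order $1/(N\sigma^2)$.
\end{itemize}

The proof has limits. It uses compactness, so it gives no numerical value of $N_0$. It gives no lower bound on the measure of the tori that is uniform in $N$. It concerns a rotating ring and does not certify the particular non-rotating cluster simulated in \cite{GK}. Theorem \ref{stab}(b) concerns a random model of errors, not deterministic floating-point arithmetic.

Rotation is essential to the construction, because it supplies the tension that prevents the buckling seen in Step 3 of Lemma \ref{irr}. This leaves a natural question: for every large $N$, does a Lennard-Jones cluster with zero angular momentum also have a positive measure of invariant tori?

\end{document}
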